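# A short proof of the Enriquez–Felder theorem on coinvariants and the quantum KZ equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Felder proved that the quantum Sugawara operator of the double Yangian of $\mathfrak{sl}_2$ induces the quantum Knizhnik–Zamolodchikov (qKZ) connection on coinvariants. We give a short proof, for every level and any number of points, that uses only the one-point double Yangian. The qKZ formula comes from applying one matrix to one vector. The space of coinvariants is computed by a unitriangular change of basis.

## 1. Known proofs and what is new

The qKZ equations are due to Frenkel and Reshetikhin [FR]. I know of two derivations of them from coinvariants.

* Enriquez and Felder [EF, Theorem 4.1] quantize an $n$-point Manin triple by means of Drinfeld currents and a factorized twist. They obtain a PBW theorem and an $RLL$ presentation for the resulting algebra, and identify it with a product of double Yangians. They then compute the connection in an auxiliary space, using partial transposes, crossing symmetry and a final contraction.
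* Etingof and Kazhdan [EK] prove a more general theorem, for $\mathfrak{sl}_N$ and for rational, trigonometric and elliptic $R$-matrices. They use $n$-point "factored" Hopf algebras, copseudotriangular structures and induced dimodules. Abedin and Niu [AN] adapt the Etingof–Kazhdan approach to cotangent Lie algebras.

The theorem below is that of [EF], together with the two statements it presupposes: that the connection is well defined and flat, and that its fibres are $V^{\otimes n}$. The proof has two new simplifications.

1. **No $n$-point quantum group is constructed.** The fibres are computed directly on the module (§5). The twists, the $n$-point presentation, the $n$-point PBW theorem and the isomorphism theorem all drop out, and no dimodules are needed.
2. **The qKZ computation needs no auxiliary space.** We let the $i$-th global current act through the $i$-th factor of the fibre $V^{\otimes n}$ itself. The formula is then the one-line identity (7), with no partial transposes, partial inverses or contractions.

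As a complement, §6 constructs the Sugawara operator in a few lines without the universal $R$-matrix.

Some ingredients are borrowed, and are reproved here. Lemma 1(a) is Drinfeld's argument [Dr], applied as in [EF]. Lemma 1(b), the conjugation argument in §4 and the choice of evaluation point $t=\hbar k$ come from [EF]. Relation (8) occurs in both [EF] and [EK], and its proof is the usual "train argument". The only results assumed are the standard one-point facts (F1)–(F3) below.

## 2. Setting and statement

We work over $\mathbb C[[\hbar]]$. Algebras, tensor products and induced modules are $\hbar$-adically completed, and algebras given by relations are taken modulo $\hbar$-torsion. Put $q=e^\hbar$ and $V=\mathbb C^2[[\hbar]]$. Let $P$ be the flip of $V\otimes V$, and set

$$R(u)=g(u)\,\frac{u+\hbar P}{u+\hbar},\qquad g(u)=\exp\Big(\frac{\tanh(\hbar\partial_u/2)}{\partial_u}\,u^{-1}\Big).$$

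The exponent is odd in $u$, so $R(u)^{-1}=R(-u)$. Subscripts on a matrix indicate the copies of $V$ on which it acts.

### The double Yangian

The algebra $DY$ is generated by a central element $K$, an element $D$, and the entries of $2\times2$ matrices $l[r]$, $r\in\mathbb Z$. Put

$$L^+(u)=1+\hbar\sum_{r\ge0}l[r]u^{-r-1},\qquad L^-(u)=1+\hbar\sum_{r<0}l[r]u^{-r-1}.$$

There are three groups of relations. First, $[D,L^\pm(u)]=-\partial_uL^\pm(u)$. Second, each of $L=L^\pm$ satisfies

$$\begin{gathered}(u-v+\hbar P)L_a(u)L_b(v)=L_b(v)L_a(u)(u-v+\hbar P),\\ L(u)^{-1}=\operatorname{adj}L(u-\hbar).\end{gathered}\tag{1}$$

Here $\operatorname{adj}X=(\operatorname{tr}X)1-X$, which is a linear involution on $2\times 2$ matrices. The second line of (1) is the condition $\operatorname{qdet}L=1$, written as Cramer's rule. Third,

$$R(u-v)L^\pm_a(u)L^\mp_b(v)=L^\mp_b(v)L^\pm_a(u)R(u-v\pm\hbar K),\tag{2}$$

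with $R$ expanded in nonnegative powers of the argument of $L^-$. The two choices of sign in (2) are equivalent.

The algebra is graded by $\deg l[r]=r$, $\deg\hbar=1$, $\deg D=-1$, $\deg K=0$. We use the following facts from its construction as a quantum double. See [Kh, §§2–4], and also [EF0] and [Io]. We state them in the normalization of [EF].

**(F1)** Let $Y^\pm$ be the algebra generated by the modes $l[r]$ of $L^\pm$, subject to (1) alone. These algebras are topologically free, and multiplication $\mathbb C[K,D]\otimes Y^-\otimes Y^+\to DY$ is bijective.

**(F2)** $DY$ is a graded Hopf algebra with $K,D$ primitive, counit $\varepsilon(L^\pm)=1$, and antipode

$$\gamma(L^+(u))=L^+(u)^{-1},\qquad \gamma(L^-(u))=L^-(u+\hbar K)^{-1}.$$

It has a universal $R$-matrix $\mathcal R\equiv1 \pmod\hbar$, which satisfies $\mathcal R\Delta(x)=\Delta^{\rm op}(x)\mathcal R$ and

$$\mathcal R^{-1}=\Big(\sum_j c_j\otimes d_j\Big)q^{-D\otimes K}.$$

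Here $d_j\in Y^-[K]$, and the $c_j\in Y^+$ are homogeneous with $\deg c_j\to\infty$. The tensor square is completed with respect to the degree of the first factor.

**(F3)** The formula $\rho(L^+(u))=R(u)$ defines a representation of $Y^+$ on $V$, and $\sum_j\rho(c_j)\otimes d_j=L^-(0)$. This is the usual definition of $L^-$ from $\mathcal R$, evaluated at $0$.

### The module and the Sugawara operator

Fix $k\in\mathbb C$ and put $\eta=\hbar(k+2)$. Let $W=V^*$, with $x\in Y^+$ acting by $\rho(\gamma^{-1}x)^t$ and $K$ acting by $k$. Let $DY'$ be the subalgebra generated by $K$ and $Y^\pm$. By (F1),

$$M:=DY'\otimes_{Y^+[K]}W\ \cong\ Y^-\otimes W.$$

Give the basis of $W$ degree $0$. Then $M/\hbar^NM$ is graded, with all degrees less than $N$. So a series whose terms have degrees tending to $+\infty$ converges on each vector of $M$. In particular, the quantum Sugawara element of [EF, §2.2],

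$$S=\sum_j\big(q^{-KD}d_j\,q^{KD}\big)\,\gamma(c_j),\tag{3}$$

acts on $M$. It is invertible because $S\equiv1\pmod\hbar$.

Similarly, on a fixed vector and modulo $\hbar^N$, the series $L^+(u)$ is a polynomial in $u^{-1}$. We may therefore substitute $u=c+t$ in $L^+(u)$ and in its relations, where $c$ is any unit of $\mathbb C[[\hbar]]$ and $t$ is a formal variable.

### Coinvariants

Let $\mathbb V=M^{\otimes n}$. A superscript $(j)$ indicates action on the $j$-th copy of $M$. Let $z\in\mathbb C[[\hbar]]^n$ be such that $z_{ij}=z_i-z_j$ is a unit for $i\ne j$. The global currents are

$$T^i(t;z)=\prod_{j<i}L^{+(j)}(t+z_{ij})\cdot L^{-(i)}(t)\cdot\prod_{j>i}L^{+(j)}(t+z_{ij}-\hbar k),\tag{4}$$

with the factors in increasing order of $j$. They are $2\times2$ matrices over $\operatorname{End}(\mathbb V)[[t]]$. The dual of the space of coinvariants is

$$E_z=\{\ell\in\mathbb V^*:\ (1\otimes\ell)\circ T^i(t;z)=1\otimes\ell\ \text{ for all } i\}.$$

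Let $\operatorname{res}\ell\in V^{\otimes n}$ be the restriction of $\ell$ to $W^{\otimes n}$, and let $\delta_i$ be the $i$-th basis vector of $\mathbb C^n$.

**Theorem (Enriquez–Felder).** *For all $n$, $k$ and $z$ as above, the following hold.*

1. *The map $\operatorname{res}:E_z\to V^{\otimes n}$ is an isomorphism.*
2. *The maps $A_i(z)\ell=\ell\circ S^{(i)}$ are isomorphisms $E_z\to E_{z+\eta\delta_i}$, and*
$$A_j(z+\eta\delta_i)A_i(z)=A_i(z+\eta\delta_j)A_j(z).$$
3. *This connection is the qKZ connection with step $\eta$. That is, $\operatorname{res}(A_i(z)\ell)=B\,C\operatorname{res}\ell$ for $\ell\in E_z$, where*
$$B=R_{i,i-1}(z_{i,i-1}+\eta)\cdots R_{i1}(z_{i1}+\eta),\qquad C=R_{in}(z_{in})\cdots R_{i,i+1}(z_{i,i+1}).$$

*Comparison of conventions.* In [EF], $E_z$ is the space of forms invariant under an algebra $i_z(U_\hbar\mathfrak g_z)$. The algebra $U_\hbar\mathfrak g_z$ is generated by $K$ and the modes of matrices $L^-_{(i)}$, and $i_z$ is defined by sending $L^-_{(i)}$ to (4). So the space is the same. Invariance is not imposed for $K$, which acts by $k$.

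Relation (2) is the case $n=1$ of the mixed relation in [EF, §1.4]. It is reprinted in [EF, §1.5.1] with the opposite sign of $K$. The sign in (2) is the one compatible with (4) and with the step $\hbar(k+2)$.

## 3. One point

Let $w=e_1\otimes e^1+e_2\otimes e^2\in V\otimes W\subset V\otimes M$ be the canonical element.

**Lemma 1.**

(a) *$S\,L^\pm(u)=L^\pm(u+\eta)\,S$ on $M$.*

(b) *$L^-(\hbar k)\,w=(1\otimes S)\,w$.*

(c) *For every $\xi\in V$, the following identities hold in $V_a\otimes V_b\otimes M$:*
$$L^+_a(u)^{-1}(\xi\otimes w)=R_{ab}(u)(\xi\otimes w),\qquad L^+_a(u)(\xi\otimes w)=R_{ab}(u+2\hbar)^{-1}(\xi\otimes w).$$

*Proof.* By (1) and (F2),
$$\gamma L^+(u)=\operatorname{adj}L^+(u-\hbar),\qquad \gamma L^-(u)=\operatorname{adj}L^-(u+\hbar K-\hbar).$$
Since $\operatorname{adj}$ is a linear involution and $\gamma K=-K$, this gives

$$\gamma^2L^\pm(u)=L^\pm(u-2\hbar).\tag{5}$$

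The definition of $W$ says that

$$(1\otimes\gamma(x))\,w=(\rho(x)\otimes1)\,w\qquad(x\in Y^+).\tag{6}$$

Taking for $x$ the entries of $L^+(u)$ gives the first identity of (c). Taking the entries of $L^+(u+2\hbar)^{-1}$ gives the second, by (5). Taking $x=c_j$ gives (b), because (F3) implies $\sum_j\rho(c_j)\otimes q^{-KD}d_jq^{KD}=L^-(\hbar K)$.

For (a), we compute on $DY\otimes_{DY'}M=\mathbb C[D]\otimes M$. This module contains $M$ and has the same bound on degrees, so the sums below converge. Write $\mathcal R^{-1}=\sum c\otimes d$ and put $U=\sum d\,\gamma(c)$. Expanding $q^{-D\otimes K}$ shows that $U=q^{KD}S$. In Sweedler notation, (F2) gives

$$\sum x_{(1)}\otimes c\,x_{(3)}\otimes d\,x_{(2)}=\sum x_{(1)}\otimes x_{(2)}c\otimes x_{(3)}d .$$

Apply the map $f\otimes f'\otimes f''\mapsto f''\gamma(f')\gamma^2(f)$. By the antipode axiom, the result is $U\gamma^2(x)=xU$. Taking for $x$ the entries of $L^\pm(u+2\hbar)$ and using (5) gives (a). ∎

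## 4. The connection: proof of parts 2 and 3

**Part 2.** Lemma 1(a) and formula (4) give, for all $i,j$,

$$S^{(i)}\,T^j(t;z+\eta\delta_i)=T^j(t+\eta\delta_{ij};z)\,S^{(i)}.$$

Hence $\ell\in E_z$ if and only if $\ell\circ S^{(i)}\in E_{z+\eta\delta_i}$. The connection is flat because the $S^{(i)}$ act on different tensor factors and therefore commute.

**Part 3.** Let $\mathbf w=w^{\otimes n}\in V^{\otimes n}\otimes\mathbb V$, so that $\operatorname{res}\ell=(1\otimes\ell)\mathbf w$. Fix $i$, and let all the matrices $L^{\pm(j)}$ in (4) act through the $i$-th copy of $V$ in $V^{\otimes n}$. Then $T^i(\hbar k;z)=X\,L^{-(i)}(\hbar k)\,Z$, where

$$X=\prod_{j<i}L^{+(j)}(z_{ij}+\hbar k),\qquad Z=\prod_{j>i}L^{+(j)}(z_{ij}).$$

Apply the factors of $Z^{-1}$, or of $X$, to $\mathbf w$ one at a time. When the factor with index $j$ acts, the $j$-th copy of $w$ has not yet been touched. So Lemma 1(c) applies with $a=i$ and $b=j$, and we obtain

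$$Z^{-1}\mathbf w=C\,\mathbf w,\qquad X\mathbf w=B^{-1}\mathbf w .$$

The operator $S^{(i)}$ commutes with $X$ and $B$. By Lemma 1(b),

$$\boxed{\,T^i(\hbar k;z)\,C\,\mathbf w=X\,L^{-(i)}(\hbar k)\,\mathbf w=X\,S^{(i)}\mathbf w=B^{-1}S^{(i)}\mathbf w.\,}\tag{7}$$

Apply $1\otimes\ell$ with $\ell\in E_z$. The left side becomes $C\operatorname{res}\ell$, and the right side becomes $B^{-1}\operatorname{res}(A_i(z)\ell)$. ∎

## 5. The fibres: proof of part 1

We omit $z$ from the notation.

**Step 1: relations among the currents.** The relations (1) are preserved by a shift of the argument. They are also preserved by taking the product of two solutions that act on different tensor factors, since then $\operatorname{adj}(LL')=\operatorname{adj}L'\operatorname{adj}L$. So $T^i$ satisfies (1). As $T^i\equiv1\pmod\hbar$, the assignment $L^-(t)\mapsto T^i(t)$ defines a homomorphism $\phi_i:Y^-\to\operatorname{End}\mathbb V$. A form $\ell$ lies in $E_z$ exactly when $\ell\circ\phi_i(y)=\varepsilon(y)\ell$ for all $i$ and $y$.

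For $i<j$ and $x=s-t+z_{ij}$, we also have

$$R_{ab}(x)\,T^i_a(s)\,T^j_b(t)=T^j_b(t)\,T^i_a(s)\,R_{ab}(x).\tag{8}$$

To see this, group the factors of $T^i_a(s)T^j_b(t)$ in pairs, one pair for each copy of $M$, and move $R$ through the pairs from left to right. In the $p$-th pair, the arguments differ by $x-\hbar k$ if $i<p\le j$, and by $x$ otherwise. For $p\ne i,j$, relation (1) reverses the pair and leaves $R$ unchanged. For $p=i$, relation (2) reverses the pair and changes $R(x)$ to $R(x-\hbar k)$. For $p=j$, it reverses the pair and restores $R(x)$.

**Step 2: a change of basis.** Identify $\mathbb V$ with $(Y^-)^{\otimes n}\otimes W^{\otimes n}$, and define $\Phi\in\operatorname{End}\mathbb V$ by

$$\Phi(y_1\otimes\dots\otimes y_n\otimes v)=\phi_1(y_1)\cdots\phi_n(y_n)\,v .$$

Let $r<0$. By (4), $\phi_i(l[r])$ is congruent modulo $\hbar$ to $l[r]^{(i)}$ plus a locally finite combination of the $l[m]^{(j)}$ with $m\ge0$. Thus $\Phi-1$ strictly raises degrees on $\mathbb V/\hbar\mathbb V$. All degrees there are at most $0$, so $\Phi-1$ is locally nilpotent on this quotient. Hence $\Phi$ is bijective modulo $\hbar$. Since $\mathbb V$ is topologically free, $\Phi$ is bijective.

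**Step 3: the invariant extension.** Let $\psi$ be a form on $W^{\otimes n}$. Any $\ell\in E_z$ that restricts to $\psi$ satisfies

$$\ell\circ\Phi=\varepsilon^{\otimes n}\otimes\psi.\tag{9}$$

By Step 2, equation (9) defines exactly one form $\ell$, and this form restricts to $\psi$. It remains to show that $\ell\in E_z$.

We claim that for every $v\in W^{\otimes n}$ and every sequence $i_1,\dots,i_m$,

$$\ell\big(T^{i_1}_1(t_1)\cdots T^{i_m}_m(t_m)\,v\big)=\psi(v)\,\mathrm{Id}_{V^{\otimes m}},\tag{10}$$

where $\ell$ is applied entrywise. For $i_1\le\dots\le i_m$, this follows from (9), because $\varepsilon(L^-)=1$. By (8), interchanging two adjacent factors with different upper indices conjugates the left side by a matrix with scalar entries. Conjugation fixes the right side. So (10) holds for every sequence.

Multiplying out, we get $\ell\big((T^{i_1}_1(t_1)-1)\cdots(T^{i_m}_m(t_m)-1)v\big)=0$ for $m\ge1$. Dividing by $\hbar^m$ and taking coefficients gives

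$$\ell\big(\phi_{i_1}(x_1)\cdots\phi_{i_m}(x_m)\,v\big)=0\qquad(m\ge1),$$

whenever each $x_p$ is a generator of $Y^-$, that is, an entry of some $l[r]$ with $r<0$. By Step 2, the vectors $\phi_{i_1}(x_1)\cdots\phi_{i_m}(x_m)v$ with $m\ge0$ span a dense submodule of $\mathbb V$. Therefore $\ell\circ\phi_i(x)=0$ for every $i$ and every generator $x$. Thus $\ell\in E_z$, and the theorem is proved. ∎

## 6. Complement: the Sugawara operator without the universal $R$-matrix

The universal $R$-matrix appeared above only because [EF] defines $S$ by (3). Sections 4 and 5 never use it. The following proposition is not needed for the theorem, but it shows that (a) and (b) of Lemma 1 can serve as the definition of $S$.

**Proposition 2.** *There is exactly one operator on $M$ with properties (a) and (b) of Lemma 1.*

*Proof, without using $\mathcal R$.* Put $w'=L^-(\hbar k)w$. Take (2) with the upper signs and $v=\hbar k$, and apply it to $\xi\otimes w$. Lemma 1(c), whose proof does not involve $\mathcal R$, gives

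$$R(u-\hbar k)L^+_a(u)(\xi\otimes w')=L^-_b(\hbar k)L^+_a(u)R(u)(\xi\otimes w)=\xi\otimes w'.$$

Replacing $u$ by $u+\eta$, we obtain

$$L^+_a(u+\eta)(\xi\otimes w')=R(u+2\hbar)^{-1}(\xi\otimes w').$$

Compare this with the second identity of Lemma 1(c). It shows that the map $W\to M$ sending the components of $w$ to those of $w'$ intertwines $L^+(u)$ with $L^+(u+\eta)$. The shift $L^\pm(u)\mapsto L^\pm(u+\eta)$ is an automorphism of $DY'$. So, by the universal property of induction, the map extends uniquely to an operator on $M$ satisfying (a). ∎

This computation also explains the step $\eta=\hbar k+2\hbar$. The term $\hbar k$ comes from the mixed relation (2), and the term $2\hbar$ comes from applying Cramer's rule twice.
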